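# A sharp finiteness theorem for coverings, potentials and Lax pairs of even-order evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_t=K$ be any analytic scalar evolution equation of even order $n$. We prove that either it is obtained from a linear equation by a differential substitution, or it has a universal covering, governed by a Lie algebra of dimension at most $n+3$. The bound is sharp for every even $n$. In the second case the whole hierarchy of potential conservation laws, over all levels and orders, has at most $n+3$ members. In neither case is there a genuinely semisimple zero-curvature representation with an essential spectral parameter.

## 1. Introduction

Consider the equation
$$\mathcal E:\quad u_t=K(t,x,u_0,\dots,u_n),\qquad u_j=\partial_x^ju,\quad a:=K_{u_n}\ne0,\quad n\ge2\text{ even}.$$
We work over $\mathbb K=\mathbb R$ or $\mathbb C$. Functions are analytic and depend on finitely many variables. All statements are local near generic points, and domains are shrunk when necessary.

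A *covering* $\tilde{\mathcal E}$ of rank $N$ [KV] is a compatible system
$$w_x=A(t,x,u_0,u_1,\dots,w),\qquad w_t=B(t,x,u_0,u_1,\dots,w),\qquad w\in\mathbb K^N.$$
Compatibility means that the extended total derivatives $D=D_x+A\cdot\partial_w$ and $T=D_t+B\cdot\partial_w$ commute. The covering is *irreducible* if $Df=Tf=0$ implies that $f$ is constant. Potential systems, pseudopotentials, Miura maps and both halves of a Bäcklund transformation are coverings.

A *zero-curvature representation* (ZCR) with values in a finite-dimensional Lie algebra $\mathfrak k$ is a covering $\Psi_x=A\Psi$, $\Psi_t=B\Psi$. Here $A,B$ are $\mathfrak k$-valued functions on $\mathcal E$, and $\Psi$ lies in the corresponding group. The ZCR is *full* if on no open set is it gauge equivalent to one with values in a proper subalgebra.

We call $\mathcal E$ *linearizable* if, over some open set, it has a covering that is a linear equation $v_t=\sum_{j\le n}l_j(t,y)v_j$ in suitable coordinates $t,y,v,v_1,\dots$. The model is the Cole–Hopf substitution.

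### Previous results

* **Local conservation laws.** For $n=2$, three independent conservation laws force contact linearizability (Bryant–Griffiths [BG], Popovych–Samoilenko [PSa]). For even $n$, densities have order at most $n/2$; see [PSe] and its references.
* **Potential conservation laws.** Complete hierarchies are known for particular classes, including diffusion–convection equations [PI, IPS] and linear second-order equations [PKI]. The simplest potential laws of linear even-order equations are treated in [BP].
* **Lax pairs.** Marvan [Ma] records the general belief that no second-order scalar evolution equation is integrable by inverse scattering. He proves that there is no spectral parameter when $n=2$ and $\mathfrak k=\mathfrak{sl}_2$.
* **General coverings.** Igonin and Manno [I, IM] describe coverings and ZCRs through Lie algebras given by generators and relations, and compute these for particular equations. Svinolupov and Sokolov [SS] study substitutions obtained by factoring out a symmetry group.

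### Results

No restriction is placed on the form of $K$ or on the differential order of the coverings.

**Theorem A.** If $\mathcal E$ has an irreducible covering of rank at least $n+4$, then $\mathcal E$ is linearizable. Conversely, a linearizable equation has irreducible coverings of arbitrarily large rank. For every even $n$, some non-linearizable equation has an irreducible covering of rank $n+3$.

**Theorem B.** Suppose $\mathcal E$ is not linearizable. Then there are a nonempty open set $U$, a Lie algebra $\mathfrak g$ with $\dim\mathfrak g\le n+3$, and a full $\mathfrak g$-valued ZCR $\hat{\mathcal E}$ over $U$ such that, locally over $U$:

1. every irreducible covering is the quotient of $\hat{\mathcal E}$ by a subalgebra of $\mathfrak g$;
2. every $\mathfrak k$-valued ZCR is gauge equivalent to the image of $\hat{\mathcal E}$ under a homomorphism $\mathfrak g\to\mathfrak k$.

**Theorem C.** Suppose $\mathcal E$ has a full ZCR with values in a non-solvable algebra $\mathfrak k$ on a connected open set. Then $\dim\mathfrak k\le n+3$, and $\mathcal E$ is not linearizable on that set. If $\mathfrak k$ is semisimple, then on a suitable smaller open set there are only finitely many full $\mathfrak k$-valued ZCRs up to local gauge equivalence. In particular, there is no one-parameter family of inequivalent ones.

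Some such hypothesis on $\mathfrak k$ is needed, since multiplying a conservation law by a parameter gives an abelian family.

**Theorem D.**
(a) Introduce potentials for independent conservation laws of $\mathcal E$, then for those of the resulting system, and so on. Unless $\mathcal E$ is linearizable, at most $n+3$ potentials can be introduced in total.

(b) If $\mathcal E$ has more than $n$ independent local conservation laws, it is contact equivalent to a linear equation. This threshold is sharp.

To my knowledge, Theorems A, B, C and D(a) are new even for $n=2$. Popovych and Bihlo [PB, §1] mention a classification of local conservation laws of even-order equations that I have not seen, so I claim no priority for the by-product D(b).

## 2. The holonomy algebra

Fix a covering. Let $F\subset\tilde F$ be the fields of meromorphic functions on $\mathcal E$ and $\tilde{\mathcal E}$. A vector field is *vertical* if it annihilates $F$.

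For large $j$ we have $[\partial_{u_j},D]=\partial_{u_{j-1}}$. We may therefore define *canonical fields* $X_j$, $j\in\mathbb Z$, by
$$X_j=\partial_{u_j}\quad(j\gg0),\qquad X_{j-1}=[X_j,D].$$
The field $X_j$ projects to $\partial_{u_j}$ for $j\ge0$ and is vertical for $j<0$. For a ZCR, $X_{-1},X_{-2},\dots$ are essentially Marvan's characteristic element and its covariant derivatives, which form Sakovich's cyclic basis [Sa].

For all $j$,
$$[X_j,T]=aX_{j-n}+\sum_{i>j-n}\ell_{ij}X_i,\qquad \ell_{ij}\in F.\tag{1}$$
For large $j$ this holds with $\ell_{ij}=\partial_{u_j}D_x^iK$. Bracketing with $D$ then gives it for all $j$. Such infinite sums make sense because only finitely many terms act on any given function.

Put $b_{ij}=[X_i,X_j]$. These fields are vertical, and
$$[b_{ij},D]=b_{i-1,j}+b_{i,j-1}.\tag{2}$$
They vanish when $i$ and $j$ are both large. By (2), they vanish whenever $i+j$ is large.

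Define $\mathfrak h=\operatorname{span}_F\{X_j:j<0\}$.

**Lemma 1.** Every $b_{ij}$ lies in $\mathfrak h$. Thus $\mathfrak h$ is a Lie algebra over $F$, stable under brackets with $D$, $T$ and all $X_j$.

*Proof.* Let $\mathcal A$ consist of all sums $\sum_{i\ge i_0}f_iX_i$ with $f_i\in F$. It is stable under brackets with $D$ and $T$, and its vertical part is $\mathfrak h$.

We use descending induction. Suppose $b_{ij}\in\mathcal A$ whenever $i+j>m$. By (2), the fields $b_{i,m-i}$ alternate in sign modulo $\mathcal A$. Now take $i+j=m+n$. Inserting (1) into
$$[b_{ij},T]=[[X_i,T],X_j]+[X_i,[X_j,T]]$$
gives $a(b_{i-n,j}+b_{i,j-n})\in\mathcal A$. Since $n$ is even, the two summands are congruent modulo $\mathcal A$. Hence both lie in $\mathcal A$. ∎

We call $\mathfrak h$ the *holonomy algebra* of the covering.

The distribution $\mathcal R$ spanned by $D,T$ and all $X_j$ is involutive. Its annihilator involves finitely many variables, so the Frobenius theorem applies. Also, $Df=0$ implies $X_jf=0$ for all $j$, by descending induction. Hence the leaves of $\mathcal R$ are irreducible coverings, which we call *components*.

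In particular, a covering of rank $N$ is irreducible exactly when $X_{-1},\dots,X_{-N}$ are independent over $\tilde F$.

## 3. The structure of irreducible coverings

In this section, take coefficients either always in $F$ or always in $\tilde F$. Let $\mathcal X_j$ be the space of sums $\sum_{i\ge j}f_iX_i$. The *defect* is the largest $k$ such that $b_{k+1,k}\notin\mathcal X_{k-1}$, if there is one. If there is no defect, induction on $i-j$ using (2) gives
$$b_{ij}\in\mathcal X_{j-1}\qquad(i>j).\tag{3}$$

**Lemma 2.** Suppose there is a defect $k$. Put $b=b_{k+1,k}$, and let $l\le k-2$ be maximal with $b\in\mathcal X_l$. Then $l\ge k-n/2$ and $X_{l-1}\in\mathcal X_l$.

*Proof.* For $i\ge k+2$ choose $\lambda_i$ with $b_{i,i-1}\equiv\lambda_iX_{i-2}\pmod{\mathcal X_{i-1}}$. Set $\lambda_{k+1}=0$. Induction on $i-j$ using (2) gives, for $i>j$ and modulo $\mathcal X_j$,
$$b_{ij}-\lambda_iX_{j-1}\equiv
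\begin{cases}
0,&i+j\ge2k+2,\\
(-1)^{k-j}b,&i+j=2k+1,\\
(-1)^{k-j-1}(k-j)[b,D],&i+j=2k.
\end{cases}\tag{4}$$
The left side is $[P_i,X_j]$, where $P_i=X_i+\lambda_iD$. Consequently,
$$[P_i,\mathcal X_j]\subset\mathcal X_j\qquad(i>j,\ i+j\ge2k+2).\tag{5}$$

Put $h=k+n/2$ and compute modulo $\mathcal X_{h-n}$. By (1) and (4),
$$[b_{h+1,h},T]\equiv a\lambda_{h+1}X_{h-n-1}.$$
By the Jacobi identity, the same field is congruent to
$$a(b_{h+1-n,h}+b_{h+1,h-n})\equiv a\lambda_{h+1}X_{h-n-1}+2(-1)^{n/2}ab.$$
Thus $b\in\mathcal X_{k-n/2}$, which is the first claim.

Next take $i=2k-l\ge k+2$. The Jacobi identity and (5) give
$$[P_i,b]\in[\mathcal X_k,\mathcal X_k]\subset\mathcal X_l.$$
Write $b\equiv\gamma X_l\pmod{\mathcal X_{l+1}}$ with $\gamma\ne0$. Then (4) gives
$$[P_i,b]\equiv\pm(k-l)\gamma^2X_{l-1}\pmod{\mathcal X_l}.$$
This proves the second claim. ∎

With coefficients in $\tilde F$, let $\mathcal D_j=\langle D\rangle+\mathcal X_j$.

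**Corollary 3.** For an irreducible covering of rank $N$, one of the following holds.

* **(G)** In suitable coordinates $t,y,v,v_1,\dots$, the covering is a scalar equation $v_t=H(t,y,v,\dots,v_n)$ of order $n$.
* **(NG)** There is a defect $k$ with $2\le k+N\le n/2$, and $b_{k+1,k}$ has a nonzero $X_{-N}$-component.

*Proof.* If there is a defect, Lemma 2 forces $l=-N$, which gives (NG).

Otherwise $[\mathcal D_j,\mathcal D_j]=\mathcal D_{j-1}$ by (3). For large $j$ and fixed $t$, $\mathcal D_j$ is the pullback of a rank-two distribution on a finite-dimensional manifold. Its derived flag grows by one at each step until it fills the tangent space. The Goursat normal form theorem says that such a distribution is, near a generic point, the contact distribution on a space of jets of one function $v(y)$.

Applying this with parameter $t$ and prolonging gives the coordinates. By (1), $\mathcal D_j+[\mathcal D_j,T]=\mathcal D_{j-n}$, so $H$ has order $n$. ∎

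## 4. Infinite-dimensional holonomy is solvable

**Proposition 4.** If $\dim_F\mathfrak h=\infty$, then $\mathfrak h$ is solvable. The last nonzero term of its derived series has finite codimension.

*Proof.* All $X_j$ are independent over $F$. By Lemma 2 there is no defect over $F$, so (3) holds.

Write $\mathbf D=\operatorname{ad}D$ and $\mathbf T=\operatorname{ad}T$. Then $\mathfrak h$ is a free module of rank one over the operator ring $F[\mathbf D]$.

Let $\mathfrak i$ be a nonzero term of the derived series. It is stable under $\mathbf D$ and $\mathbf T$. By Euclidean division it has finite codimension and a basis $\chi_j=\mathbf D^j\chi_0$, $j\ge0$. The *order* of an element is the largest index occurring in its expansion. By (1) and (3),
$$\mathbf T\chi_j=-a\chi_{j+n}-(jDa+a_1)\chi_{j+n-1}+\cdots,\qquad
\operatorname{ord}[\chi_i,\chi_j]\le j+1\quad(i<j),$$
for some $a_1\in F$.

Suppose $\mathfrak i$ is not abelian. Let $e=e(\mathfrak i)\le1$ be the maximum of $\operatorname{ord}[\chi_i,\chi_j]-j$ over nonzero brackets with $i<j$. Write
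$$[\chi_i,\chi_j]=c_{ij}\chi_{j+e}+c'_{ij}\chi_{j+e-1}+\cdots,$$
taking a coefficient to be zero when the index of $\chi$ is negative.

The identity $[\chi_i,\chi_{j+1}]=\mathbf D[\chi_i,\chi_j]-[\chi_{i+1},\chi_j]$ shows that $c_{ij}=c_i$ is independent of $j>i$. For large $j$ it also gives $c'_{i,j+1}-c'_{ij}=Dc_i-c_{i+1}$.

Apply $\mathbf T$ to the bracket, with $j$ large, and compare coefficients of $\chi_{j+e+n-1}$. This gives $a(c'_{i,j+n}-c'_{ij})=e\,c_iDa$. Hence
$$c'_{i,j+1}-c'_{ij}=Dc_i-c_{i+1}=\kappa c_i,\qquad \kappa=\frac{e\,Da}{na}.\tag{6}$$
So $c_0\ne0$, since otherwise all $c_i$ would vanish. The bracket $[\chi_0,\chi_1]$ now shows that $e\ge-1$.

If $e=-1$, then modulo $F\chi_0$ the Jacobi identity
$$[\chi_0,[\chi_1,\chi_2]]=[[\chi_0,\chi_1],\chi_2]+[\chi_1,[\chi_0,\chi_2]]$$
reads $0=c_0^2\chi_1$, which is false. Therefore $e\in\{0,1\}$.

By (6), for $Z\in\mathfrak i$ and large $j$,
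$$[Z,\chi_j]=c(Z)\chi_{j+e}+\bigl(j\kappa c(Z)+c'(Z)\bigr)\chi_{j+e-1}+\cdots.$$
In the commutator of two such operators, the two leading terms cancel. The maximum defining $e(\mathfrak i')$ is attained with $i=0$ and arbitrarily large $j$. So $e(\mathfrak i')\le2e(\mathfrak i)-2$ whenever the derived algebra $\mathfrak i'$ is not abelian.

If $\mathfrak h''$ were not abelian, we would get $e(\mathfrak h')\le0$ and $e(\mathfrak h'')\le-2$, a contradiction. ∎

## 5. Coverings with many symmetries are linear

For an irreducible covering, let $\mathfrak s$ be the Lie algebra of vertical fields commuting with $D$ and $T$. Its elements commute with all $X_j$.

Elements of $\mathfrak s$ that are independent over $\mathbb K$ are independent over $\tilde F$. Indeed, the coefficients of a normalized minimal relation are killed by $D$ and $T$.

**Lemma 5.** In case (G), if $\mathfrak s$ has an abelian subalgebra of dimension $n+1$, then the covering is a linear equation. The subalgebra acts by adding solutions.

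*Proof.* The subalgebra consists of contact fields with characteristics $\varphi_i(t,y,v,v_1)$. The fields together with $D$ are independent over $\tilde F$, so the Wronskian of the $\varphi_i$ is nonzero.

A $t$-dependent contact transformation makes $\varphi_1=1$. The other characteristics are then independent of $v$ and Poisson commute in $(y,v_1)$. A canonical transformation makes $\varphi_2=y$, and then $\varphi_i=\varphi_i(t,y)$ for all $i$.

The symmetry conditions
$$\partial_t\varphi_i=\sum_{j=0}^nH_{v_j}\,\partial_y^j\varphi_i,\qquad i=1,\dots,n+1,$$
determine every $H_{v_j}$ as a function of $t,y$. Subtracting a particular solution makes the equation homogeneous. ∎

**Proposition 6.** If $d=\dim\mathfrak s\ge n+4$, then $\mathfrak s$ is solvable and the covering is a linear equation.

Case (G) is close to Magadeev's bound on contact symmetries [Mg]. We give a direct proof that also handles (NG).

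### Step 1: an adapted coframe

Shift the indices by $N$, so that $D,T,X_0,X_1,\dots$ is a frame. Let $\theta\ne0$ be a one-form annihilating $T$ and $\mathcal D_1$.

In case (G), take $\theta=dv-v_1dy-Hdt$ and put $k=s=0$.

In case (NG), the shifted defect satisfies $2\le k\le n/2$. Put $s=2k+1$. By (5), the fields $P_i$, $i\ge k+2$, are Cauchy characteristics of $\mathcal D_k$. The field $D$ is not one. Choose a first integral $y$ of the Cauchy characteristics with $Dy\ne0$.

From now on, $D$ and $T$ denote the combinations of the old fields with $Dy=Tt=1$ and $Dt=Ty=0$. Put $\theta_j=L_D^j\theta$, where $L$ is the Lie derivative. Let $D,T,Y_0,Y_1,\dots$ be the frame dual to $dy,dt,\theta_0,\theta_1,\dots$, and set $Y_j=0$ for $j<0$. Then $[Y_j,D]=Y_{j-1}$, so
$$Y_lD^j=\sum_h\binom jh D^{j-h}Y_{l-h}.\tag{7}$$
By (1), $L_T\theta=\sum_{j\le n}l_j\theta_j$ with $l_n=a/(Dx)^n$.

Let $\omega$ be $d\theta$ modulo $dt,dy$, and put $\omega_{ij}=\omega(Y_i,Y_j)$. In case (G), $\omega=0$. In case (NG), we can arrange that
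$$\omega_{ij}=0\quad\text{if }i+j>s\text{ or }\max(i,j)\ge s,\qquad
\omega_{s-j,j}=(-1)^jc_0\quad(0<j<s),\tag{8}$$
with $c_0\ne0$.

To see this, note that $Y_j\equiv gf^jX_j\pmod{\mathcal D_{j+1}}$ for some nonzero $f,g$. For $i\ge k+2$, $Y_i$ is a combination of $P_i,P_{i+1},\dots$. So (8) for $i,j\ge1$ follows from (4), (5) and $\theta(b)\ne0$.

The fields $Y_l$, $l\ge s$, are then Cauchy characteristics of $\mathcal D_1$. A Pfaffian system descends to the quotient by its Cauchy characteristics, so we can rescale $\theta$ to be invariant along them modulo $dt$. This gives $\omega_{l0}=0$ for $l\ge s$ and completes (8).

Assign weight $i+j$ and monomial $\xi^i\eta^j$ to the $(i,j)$-component of a two-form. The top symbol of $\omega$ is
$$\sigma=c_0\sum_{j=1}^{s-1}(-1)^j\xi^{s-j}\eta^j,\qquad
(\xi+\eta)\sigma=c_0(\xi\eta^s-\xi^s\eta).\tag{9}$$
The operator $L_D$ multiplies top symbols by $\xi+\eta$, and $L_T$ multiplies them by $l_n(\xi^n+\eta^n)$. Moreover,
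$$[Y_i,Y_j]=-\sum_l(L_D^l\omega)(Y_i,Y_j)\,Y_l.\tag{10}$$

Put $\rho=a^{-1/n}Dx$, using $|a|$ over $\mathbb R$. Let $m$ be the largest $j$ with $Y_j\rho\ne0$, or $0$ if there is none. Set
$$r=\max(m,s),\qquad \alpha=Y_r(\rho)/\rho.$$
Differentiating the formula for $L_T\theta$ gives, modulo $dt,dy$,
$$L_T\omega-\sum_jl_jL_D^j\omega=\sum_jdl_j\wedge\theta_j.$$
The left side has weight at most $s+n$, with symbol $l_n(\xi^n+\eta^n-(\xi+\eta)^n)\sigma$.

Evaluating on $(Y_j,Y_n)$ shows that $Y_jl_n=0$ for $j>\max(n,s)$. If $s=n+1$, the coefficient of $\xi^{n+1}\eta^n$ gives $Y_sl_n=2c_0l_n$. Since $\rho^{-n}=\pm l_n$, we conclude that
$$r\le n,\qquad\text{or}\qquad r=s=n+1\ \text{ and }\ \alpha=-\frac{2c_0}{r-1}.\tag{11}$$

### Step 2: the symmetry equations

For $Z\in\mathfrak s$, define $\varphi=\theta(Z)$ and $\nu=-Zy$, and define $\mu$ by $L_Z\theta=\mu\theta$. Letting $Z$ run through a basis, regard $\varphi,\nu,\mu$ as vectors in $\tilde F^d$.

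The field $Z+\nu D$ commutes with $D$, so $\theta_j(Z)=D^j\varphi$. Therefore the vectors $D^j\varphi$ span $\tilde F^d$. We also have
$$Y_j\varphi=\sum_i\omega_{ji}D^i\varphi+\delta_{j1}\nu+\delta_{j0}\mu,\qquad
Y_j\nu=0\quad(j\ge k+2),\tag{12}$$
$$D(\rho\nu)=\sum_{j\le m}Y_j(\rho)D^j\varphi.\tag{13}$$
The first identity is Cartan's formula. The second holds because $Z$ preserves the Cauchy characteristics of which $y$ is a first integral. In case (G) these are the characteristics of $\mathcal D_1$. Both sides of (13) equal $(Z+\nu D)\rho$, because $Zx=Za=0$.

For $r\ge2$, define
$$U_j=\langle\varphi,\dots,D^j\varphi\rangle\quad(j\le r-2),\qquad
U_j=\langle\varphi,\dots,D^j\varphi,\nu\rangle\quad(j\ge r-1).$$
By (13), $DU_j\subset U_{j+1}$. In the associated graded space, write $\varepsilon_j$ for the class of $D^j\varphi$, and keep the name $\nu$ for its class in degree $r-1$. Then $D\nu=\alpha\varepsilon_r$, and
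$$\varepsilon_j\ne0\qquad(r\le j\le n+2).\tag{14}$$
Otherwise $U_{j-1}$ would be $D$-stable, hence equal to $\tilde F^d$, although its dimension is at most $j+1<d$.

### Step 3: $r\ge3$ is impossible

Put $c=c_0$ if $r=s$, and $c=0$ if $r>s$. By (12), $Y_l\varphi\in U_{r-l}$ for $1\le l<r$, and $Y_l\varphi=0$ for $l\ge r$. Also $Y_l\nu=0$ for $l\ge r-1$.

We claim that $Y_0\varphi\in U_r$. If $r>s$, apply $Y_r$ to (13) and use (7). This gives $Y_r(\rho)Y_0\varphi\in U_r$, with $Y_r\rho\ne0$. If $r=s$, compute $[Y_{r-2},Y_2]\varphi$ modulo $U_r$. Equations (7) and (12) give $-2cY_0\varphi$, whereas (10) gives $-cY_0\varphi$. The claim follows.

By (7), $Y_l$ preserves the filtration for $l\ge r$, and $Y_{r-1}$ raises it by at most one. Taking commutators with $D$, we see that $Y_{r-i}$ induces an $\tilde F$-linear operator $e_i$ of degree $i\ge1$ on the graded space. These satisfy $e_{i+1}=[e_i,D]$, and $e_i=0$ for $i>r$. From (9) and (10),
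$$[e_1,e_2]=[e_1,e_3]=[e_1,e_r]=0,\qquad [e_2,e_{r-2}]=-c\,e_r.\tag{15}$$
For the first two relations when $c\ne0$, use $r\ge5$ and the fact that every monomial of $(\xi+\eta)\sigma$ has an exponent equal to $r$.

For some function $\beta$, we have
$$e_i\varepsilon_0=(-1)^ic\,\varepsilon_i\ \ (i\le r-2),\qquad
e_{r-1}\varepsilon_0=\nu+c\,\varepsilon_{r-1},\qquad
e_r\varepsilon_0=(\beta-c)\varepsilon_r.$$
Formula (7) now gives $e_1\varepsilon_{r-2}=\nu$. It also gives $e_i\varepsilon_j=f_{i,j}\varepsilon_{i+j}$ for $i+j\ge r$, where
$$\begin{aligned}
f_{1,r}&=\tbinom r2\alpha+r\beta-c,& f_{2,r}&=\tbinom r3\alpha+\tbinom r2\beta-(r-1)c,\\
f_{2,r-2}&=(r-2)\alpha+\beta,& f_{r-2,2}&=2\alpha+\beta,\\
f_{3,r-2}&=\tbinom{r-2}2\alpha+(r-2)\beta-c,\quad& f_{1,r+1}&=f_{1,r}+f_{2,r}.
\end{aligned}$$
Since $e_1\nu=0$ and $D\nu=\alpha\varepsilon_r$,
$$e_2\nu=\alpha f_{1,r}\varepsilon_{r+1},\qquad e_3\nu=\alpha(f_{2,r}-f_{1,r})\varepsilon_{r+2}.$$
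By (15), also $e_i\nu=e_1e_i\varepsilon_{r-2}$ for $i=2,3$. Comparing these expressions and using (14), we obtain
$$\bigl(\beta+(r-3)\alpha\bigr)f_{1,r}=0,\tag{16}$$
$$f_{3,r-2}(f_{1,r}+f_{2,r})=\alpha(f_{2,r}-f_{1,r})\qquad\text{if }r\le n.\tag{17}$$

**Suppose $c=0$.** Then $r=m\le n$ and $\alpha\ne0$.

* If $f_{1,r}=0$, then $\beta=-(r-1)\alpha/2$. Hence $f_{2,r}=-r(r^2-1)\alpha/12\ne0$ and $f_{3,r-2}=-(r-2)\alpha$. This contradicts (17).
* If $f_{1,r}\ne0$, then $e_2\nu\ne0$, so $r-2<k+2$ by (12). In case (NG) this is impossible, since $r\ge2k+2$ and $k\ge2$. So we are in case (G) with $r=3$. Then (16) gives $\beta=0$, and (17) reads $0=-2\alpha^2$, which is false.

**Suppose $c\ne0$.** Then $r=s\ge5$. Applying the last two relations of (15) to $\varepsilon_0$ gives
$$(\beta-c)(f_{1,r}+c)=0,\qquad r\alpha+\beta=-c.$$
Thus $\alpha=-2c/r$ or $\alpha=-2c/(r+1)$. In either case (11) gives $r\le n$, so (17) applies.

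* If $\alpha=-2c/r$, then $\beta=c$ and $f_{1,r}=0$. Also $f_{2,r}=(r-1)(r-2)c/6\ne0$ and $f_{3,r-2}=2(r-3)c/r\ne\alpha$. This contradicts (17).
* If $\alpha=-2c/(r+1)$, then $f_{1,r}=-c$ and $\beta=-(r-1)\alpha/2$. Now (16) forces $r=5$. Then $f_{1,5}=3\alpha$, $f_{2,5}=2\alpha$ and $f_{3,3}=0$, again contradicting (17).

### Step 4: $r\le2$

We are now in case (G), with $d\ge6$ and $\rho=\rho(t,y,v,p,q)$, where $p=v_1$ and $q=v_2$. Here $\nu=\varphi_p$ and $\mu=\varphi_v$.

**Suppose $\rho_{qq}\ne0$.** Then $r=2$ and $\alpha_q+\alpha^2=\rho_{qq}/\rho\ne0$. The space $U_1$ is stable under $\partial_q$. Differentiating $D\nu\equiv\alpha D^2\varphi\pmod{U_1}$ in $q$ gives
$$\nu_p\equiv(\alpha_q+2\alpha^2)D^2\varphi+\alpha\mu\pmod{U_1}.$$
A second differentiation gives $2(\alpha_q+\alpha^2)\mu\in U_2$. Thus, modulo $U_1$, we have $\mu\equiv\beta D^2\varphi$ and $\nu_p\equiv\delta D^2\varphi$, with $\delta=\alpha_q+2\alpha^2+\alpha\beta$.

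So $\partial_p$ and $\partial_v$ induce commuting operators $e_1,e_2$ of degrees $1,2$, with
$$e_1\varepsilon_2=(\alpha+2\beta)\varepsilon_3,\qquad e_2\varepsilon_2=\beta\varepsilon_4,\qquad
e_2\nu=e_1e_2\varepsilon_0=\beta(\alpha+2\beta)\varepsilon_3.$$
By (14), the relation $[e_2,D]\nu=0$ gives $\beta=0$. Then $[e_1,D]\nu=e_2\nu=0$ gives $\delta=\alpha^2$. Hence $\alpha_q+\alpha^2=0$, a contradiction.

**Therefore $\rho_{qq}=0$.** Fix a generic $t$. The algebra $\mathfrak s$ acts faithfully by contact fields in $(y,v,p)$, and $\rho\,dy$ defines an invariant linear form on the contact planes. Choose contact coordinates in which its kernel is $\partial_p$. Then $\mathfrak s$ consists of point fields preserving $\rho(y,v,p)\,dy$.

If $\rho_{pp}\ne0$, these fields preserve Cartan's canonical coframe of this Finsler metric on the three-dimensional space $(y,v,p)$. That would give $d\le3$.

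So $\mathfrak s$ preserves a nonzero one-form on the plane, which is locally $v\,dy$ or $dy$. In the first case $\mathfrak s$ embeds in the vector fields on a line, and Lie's theorem again gives $d\le3$.

Hence $\mathfrak s$ consists of fields $\xi\partial_y+\eta(y,v)\partial_v$ with $\xi$ constant. Those with $\xi=0$ form an ideal of dimension at least $d-1\ge5$. By Lie's classification of intransitive algebras in the plane [O], such an algebra of dimension greater than three is spanned, in suitable coordinates, by fields $\eta_i(y)\partial_v$ and possibly $v\partial_v$.

Thus $\mathfrak s$ is solvable and has an abelian subalgebra of dimension at least $d-2>n$. Lemma 5 completes the proof of Proposition 6. ∎

## 6. From holonomy to symmetries

**Proposition 7.** Let $\tilde{\mathcal E}$ be any covering, and let $d=\dim_F\mathfrak h$.

(a) If $d<\infty$, there is an irreducible covering of rank $d$ with $\dim\mathfrak s=d$.

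(b) If $n+4\le d\le\infty$, then $\mathcal E$ is linearizable and $\mathfrak h$ is solvable.

*Proof.* As in the Lie–Scheffers theory of superposition rules, take several copies of $w$. The canonical fields of this fibre power are diagonal sums, so $\mathfrak h$ is unchanged.

Any $m$ elements of $\mathfrak h$ that are independent over $F$ become pointwise independent on a sufficiently high power. Indeed, their component rows, evaluated at all values of $w$, span $F^m$, so finitely many values suffice.

If $d<\infty$, put $\mathfrak a=\mathfrak h$. If $d=\infty$, let $\mathfrak a$ be the abelian ideal of finite codimension from Proposition 4. In both cases $\mathfrak a$ is stable under brackets with $D,T,X_j$. Pass to a fibre power on which the distribution $\Delta$ spanned by $\mathfrak a$ has rank $m=d$ in the first case, or $m\ge n+4$ in the second.

Choose a frame $A_1,\dots,A_m\in\mathfrak a$ of $\Delta$. Every element of $\mathfrak a$ has coefficients in this frame that are constant along $\Delta$. In the first case they lie in $F$, and in the second this follows from commutativity.

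Adjoin an invertible matrix $z=(z_\alpha^i)$ of new variables. Lift each field $Y$ with $[Y,A_i]=\sum_jf_i^jA_j$ to
$$Y^+=Y-\sum_{i,j,\alpha}f_i^jz_\alpha^i\,\frac{\partial}{\partial z_\alpha^j}.$$
This is the natural lift to the frame bundle of $\Delta$. It preserves brackets and commutes with multiplication by functions constant along $\Delta$. Hence $D^+,T^+$ define a covering with canonical fields $X_j^+$.

The fields $Z_\alpha=\sum_i z_\alpha^iA_i^+$ commute with $D^+$ and $T^+$. They are pointwise independent and tangent to the components. A generic component therefore has $\dim\mathfrak s\ge m$.

If $d<\infty$, this component has rank $d$, which proves (a). On a generic fibre, $X_{-1}^+,\dots,X_{-d}^+$ and $\mathfrak s$ are then commuting simply transitive algebras, hence isomorphic. So $\mathfrak h$ is solvable whenever $\mathfrak s$ is. Part (b) now follows from Propositions 4 and 6. ∎

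## 7. Proofs of the theorems

### Potentials

Adding the potential $w$ of a nontrivial conservation law to an irreducible covering gives an irreducible covering. Otherwise $\mathcal R$ would be the kernel of a form $dw-\tau$, with $\tau$ independent of $w$. Integrability would give $\tau=df$, making the law trivial.

Independent laws can be added one at a time. Indeed, if the next law had a potential $f$ on the covering already built from them, the derivatives of $f$ in the earlier potentials would be killed by $D$ and $T$. They would be constants, and the laws would be dependent.

### Theorems A and D(a)

An irreducible covering of rank $N$ has $\dim_F\mathfrak h\ge N$. So Proposition 7(b) proves the first assertion of Theorem A. A tower of potentials is irreducible, which gives D(a).

A linear equation has infinitely many independent conservation laws, with densities $\psi(t,y)v$ for solutions $\psi$ of the adjoint equation. Their potentials give the converse in Theorem A. Sharpness is proved below.

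### Theorem B

By Proposition 7(b), all holonomy algebras have dimension at most $n+3$. Let $d$ be the largest dimension that occurs, and let $\hat{\mathcal E}\to U$ be the corresponding covering from Proposition 7(a).

The algebra $\mathfrak g=\mathfrak s$ acts simply transitively on the fibres. Identify the fibres with a local group $G$, with $\mathfrak g$ acting by left-invariant fields. Since $D$ and $T$ commute with $\mathfrak g$, this presents $\hat{\mathcal E}$ as a ZCR. It is full because it is irreducible.

Let $\tilde{\mathcal E}$ be another covering over an open subset of $U$. A generic component of the fibre product of $\hat{\mathcal E}$ and $\tilde{\mathcal E}$ has rank at most $d$ and submerses onto $\hat{\mathcal E}$. It is therefore the graph of a local map $\pi:\hat{\mathcal E}\to\tilde{\mathcal E}$ intertwining $D$, $T$ and the canonical fields.

If $\tilde{\mathcal E}$ is irreducible, $\pi$ is a submersion, and its kernel is stable under $D$ and $T$. Write a basis of the kernel in reduced echelon form relative to a basis of $\mathfrak g$. The coefficients are killed by $D$ and $T$, so they are constant. This proves (1).

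If $\tilde{\mathcal E}$ is a ZCR, $\pi$ gives a solution $\Psi$ of its linear system on $\hat{\mathcal E}$. For $Z\in\mathfrak g$, the function $\Psi^{-1}Z\Psi$ is killed by $D$ and $T$, so it is constant. These constants define a homomorphism $\phi:\mathfrak g\to\mathfrak k$. Thus $\Psi=S\,\phi(g)$ for $g\in G$, where $S$ is a function on the base. This $S$ is the gauge transformation required in (2). ∎

### Theorem C

A component of a ZCR is a local principal bundle for the subgroup of right translations preserving it. A section of the component gauges the ZCR into the Lie algebra of that subgroup. Hence a full ZCR is irreducible.

Its vertical canonical fields are right-invariant and span the fibres, so $\mathfrak h\cong F\otimes\mathfrak k$. Proposition 7(b) gives $\dim\mathfrak k\le n+3$.

Suppose $\mathcal E$ were linearizable on an open subset. Take the fibre product of the ZCR with an irreducible covering of rank at least $n+4$. Its holonomy algebra maps onto those of both factors. It is therefore non-solvable and has dimension at least $n+4$, contradicting Proposition 7(b).

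So Theorem B applies, and full ZCRs come from surjections $\mathfrak g\to\mathfrak k$. If $\mathfrak k$ is semisimple, the kernel contains the radical, which leaves finitely many possible kernels. The group $\operatorname{Aut}\mathfrak k/\operatorname{Inn}\mathfrak k$ is finite, and inner automorphisms are constant gauge transformations. Thus there are finitely many classes. ∎

### Theorem D(b)

Introduce potentials for $N=n+1$ independent local laws. The fields $X_j$, $j<0$, have coefficients independent of the potentials, so they commute. A defect would therefore satisfy $k\ge-1$, and Corollary 3 would give $n\le k+N\le n/2$.

Hence case (G) holds. By Lemma 5, the covering is a linear equation $v_t=\Lambda v$, and translations of the potentials add solutions $\varphi_1,\dots,\varphi_N$.

Let $Q$ be the monic operator in $\partial_y$ of order $N$ annihilating the $\varphi_i$. The invariants $t,y,z=Qv,z_1,\dots$ are coordinates on $\mathcal E$. The operator $Q_t+Q\Lambda$ also annihilates the $\varphi_i$, so it equals $MQ$ for a linear operator $M$. Thus $z_t=Mz$.

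Modulo $dt$, each of $du-u_1dx$ and $dz-z_1dy$ freely generates the $F[D]$-module of contact forms. They are therefore proportional, and the change of variables is a contact transformation. ∎

### Sharpness

We use the maximally symmetric equation of Sokolov and Magadeev [So, Mg],
$$v_t=v_n^{(1-n)/(1+n)}.\tag{18}$$
It admits the algebra $\mathfrak{sl}_2\ltimes\mathbb K^n$ spanned by
$$y^j\partial_v\quad(0\le j<n),\qquad \xi\partial_y+\tfrac{n-1}2\xi'v\,\partial_v\quad(\xi=1,y,y^2).$$
Put
$$R=v_n^{-2/(n+1)},\qquad x=2RR_{yy}-R_y^2,\qquad u=R\,D_yx=2R^2R_{yyy}.$$
The function $R$ transforms as the coefficient of a vector field $R\partial_y$. So $x$, $u_0=u$ and $u_{j+1}=D_yu_j/D_yx$ are invariants. The order of $x$ in $v$ is $n+2$, and that of $u_j$ is $n+3+j$.

The algebra has open orbits in the $n+3$ variables $y,v,\dots,v_{n+1}$. Hence every invariant is a function of $t,x,u_0,u_1,\dots$.

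In particular, this applies to $D_tu-u_1D_tx$, with $D_t$ taken at fixed $y$. This invariant has order exactly $2n+3$ in $v$. It therefore defines an equation $\mathcal E_n:u_t=K$ of order $n$.

Equation (18) is an irreducible covering of $\mathcal E_n$ of rank $n+3$, and it is a full ZCR with values in $\mathfrak{sl}_2\ltimes\mathbb K^n$. By Theorem C, $\mathcal E_n$ is not linearizable. So the bound $n+3$ is attained in Theorems A, B and C.

Finally, $z=v_n$ satisfies
$$z_t=\partial_y^n\bigl(z^{(1-n)/(1+n)}\bigr),$$
which has the $n$ conserved densities $y^jz$, $0\le j<n$. This equation covers $\mathcal E_n$, so it is not linearizable. Thus the threshold in Theorem D(b) is sharp. ∎
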